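\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\Mat}{\textup{Mat}}
\newcommand{\id}{\textup{id}}
\newcommand{\cyc}{\textup{cyc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Quaternion orthogonal designs, primitive forms and Catalan numbers}
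\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximal rate of a quaternion orthogonal design, with linear processing allowed, for every number of columns. A design with $p$ rows and $n$ columns has at most $(n+3)p/n$ real variables, and this bound is sharp. We also classify the designs which attain it. They are the direct sums of copies of a single design, built from primitive forms of middle degree on $\CC^{2n}$, whose number of variables is a Catalan number when $n$ is even and twice a Catalan number when $n$ is odd. In particular, we obtain the minimal decoding delay at maximal rate.
\end{abstract}

\begin{small} \tableofcontents \end{small}

\section{Introduction}
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

This paper solves the maximal rate problem for orthogonal designs over the quaternions and classifies the optimal designs.

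\subsection{Background and motivation}

Let $\mathbb{K}$ be one of $\RR$, $\CC$ or $\HH$. An orthogonal design over $\mathbb{K}$ of size $[p,n,s]$ is a $p \times n$ matrix $G(x)$, whose entries are linear forms in real variables $x_1, \dots, x_s$ with coefficients in $\mathbb{K}$, such that
\begin{equation} \label{eq:design}
G(x)^* G(x) = (x_1^2 + \cdots + x_s^2) \cdot I_n .
\end{equation}
Equivalently, $G$ is a linear map which sends the sphere $S^{s-1}$ into the Stiefel manifold of orthonormal $n$-frames in $\mathbb{K}^p$. Tarokh--Jafarkhani--Calderbank showed that designs give space-time block codes with decoupled decoding \cite{tarokh1999}. In their terminology, $p$ is the decoding delay, and a design is said to use linear processing if its entries are allowed to be arbitrary linear forms, as they are here. We call $s/p$ the rate, so that we always count real variables per row. The two basic problems of the subject are to find the maximal rate for given $n$, and the minimal delay at which that rate is reached.

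Square designs are Clifford modules in disguise and are classically understood. Write $\rho(2^{4a+b}m) = 8a + 2^b$, where $m$ is odd and $0 \leq b \leq 3$, for the Hurwitz--Radon function, and put $\rho(n/2)=0$ when $n$ is odd.

\begin{theorem}[{\cite{wolf1963}, \cite{adams1965}}] \label{thm:square}
A design over $\HH$ of size $[n,n,s]$ exists if and only if $s \leq \rho(n/2)+4$.
\end{theorem}

The rate of square designs thus tends to zero, and one is led to rectangular designs. Over $\RR$ the maximal rate is $1$ for all $n$, and it is reached with delay $p$ precisely when $n \leq \rho(p)$ \cite{geramita1974}, \cite{tarokh1999}. Over $\CC$, put $m = \lceil n/2 \rceil$. Liang proved that the maximal rate of a design without linear processing is $(m+1)/m$ \cite{liang2003}. The minimal delay of such a design is $\binom{2m}{m-1}$, or twice this number when $n \equiv 2 \bmod 4$ \cite{adams2007}, \cite{adams2010}. For complex designs with linear processing and $n \geq 3$, Wang--Xia proved the upper bound $3/2$ and conjectured that Liang's value remains optimal \cite{wang2003}.

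The theory of designs over $\HH$ was developed by Seberry--Finlayson--Adams--Wysocki--Xia--Wysocki, for codes which use polarization in addition to space and time \cite{seberry2008}. Infinite families were assembled from complex designs in \cite{adams2008}. As far as we know, the maximal rate over $\HH$ had not been determined beyond the smallest cases. The complex theory brackets it only up to a factor close to two. In one direction, each of Liang's designs is a quaternion design. In the other, writing quaternions as complex $2 \times 2$ matrices turns a quaternion design of size $[p,n,s]$ into a complex design of size $[2p,2n,s]$, so that even the bound predicted by Wang--Xia yields only $s/p \leq 2(n+1)/n$.

\subsection{Main results}

From now on, a design is a design over $\HH$. Our first result identifies the maximal rate.

\begin{theorem}[{Corollaries \ref{cor:rateBound} and \ref{cor:existence}}] \label{thm:rateIntro}
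Every design of size $[p,n,s]$ satisfies
\[
\frac{s}{p} \leq \frac{n+3}{n}.
\]
For each $n \geq 1$, there is a design for which equality holds.
\end{theorem}

Call a design optimal if it has rate $(n+3)/n$. To describe the optimal designs, let $C_k = \frac{1}{k+1}\binom{2k}{k}$ be the $k$th Catalan number and put
\begin{equation} \label{eq:snpn}
s_n =
\begin{cases}
C_{n+1} & \text{if $n$ is even},\\
2C_{n+1} & \text{if $n$ is odd},
\end{cases}
\qquad\qquad
p_n = \frac{n s_n}{n+3}.
\end{equation}
In Section \ref{sec:construction} we construct a design $\mathcal{G}_n$ of size $[p_n,n,s_n]$. The first few sizes are as follows.
\[
\begin{array}{c|cccccc}
n & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
p_n & 1 & 2 & 14 & 24 & 165 & 286 \\
s_n & 4 & 5 & 28 & 42 & 264 & 429
\end{array}
\]
Two designs are equivalent if they differ by an orthogonal change of variables and left multiplication by a unitary quaternion matrix. The direct sum of designs with $n$ columns is formed by stacking them, using disjoint sets of variables.

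\begin{theorem}[{Theorem \ref{thm:classification}}] \label{thm:classificationIntro}
Every optimal design with $n$ columns is equivalent to a direct sum of copies of $\mathcal{G}_n$. In particular, an optimal design with $n$ columns and $p$ rows exists if and only if $p_n$ divides $p$, and the minimal delay at maximal rate is $p_n$.
\end{theorem}

To compare Theorem \ref{thm:rateIntro} with the complex case, note that Liang's designs have rate $(n+2)/n$ for even $n$ and $(n+3)/(n+1)$ for odd $n$. The designs $\mathcal{G}_n$ therefore have strictly higher rate for every $n$. For instance, $\mathcal{G}_3$ carries two real variables per row, whereas no complex design with three columns carries more than $3/2$. Unlike Liang's formula, the maximal rate over $\HH$ does not see the parity of $n$. Parity enters only through the delay, because a certain representation of the compact symplectic group $\Sp(n)$ is alternately real and quaternionic.

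The literature also considers quaternion designs in complex or quaternion variables, and designs in which the variables carry positive weights \cite{seberry2008}. Splitting each variable into its real coordinates and rescaling brings these to the form \eqref{eq:design}, so our results apply to them; see Corollary \ref{cor:variables}. Two variants are not settled here. We do not treat weights which depend on the column. For designs without linear processing, Theorem \ref{thm:rateIntro} gives an upper bound, but we do not claim that it is attained.

\subsection{Strategy of proof}

We begin by exchanging the roles of the variables and the columns. After complexification, a design becomes a family of $2n$ operators between two Hilbert spaces which satisfy one quadratic relation, together with a Real structure in the sense of Atiyah \cite{atiyah1966}; see Proposition \ref{prop:dictionary}. The rate is controlled by the quadratic relation alone. The Real structure is brought back at the end to compute the delay.

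The Gram matrix of the $2n$ operators has the form $1+X$, where $X$ is traceless and $X \geq -1$, and its rank is at most $2p$. Bounding the rank of a Gram matrix by the traces of its powers is a standard method, going back to Welch \cite{welch1974} and Delsarte--Goethals--Seidel \cite{delsarte1977}. The key point here is that the symplectic symmetry of $X$ controls the third moment: we show in Proposition \ref{prop:cubic} that
\[
(n+1) \tr X^2 - \tr X^3
\]
is a sum of squares. This gives the upper bound. For an optimal design all of the squares vanish, and the resulting relations force the blocks of $X$ to generate a representation of $\Sp(n)$. A Casimir computation identifies the representation and leads to Theorem \ref{thm:classificationIntro}.

The designs $\mathcal{G}_n$ are given by contraction of primitive forms. Contraction on an exterior algebra is the usual model for Clifford modules \cite{atiyah1964}, and subsets of middle size already index the rows and variables of the optimal complex designs \cite{liang2003}, \cite{adams2007}. The restriction to primitive forms is what makes the construction quaternionic.

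\section{Preliminary material}

Throughout, Hilbert spaces are complex and finite dimensional, with inner products which are antilinear in the first argument. For a linear map $A$, we write $\Vert A \Vert^2 = \tr A^*A$. Fix $n \geq 1$, let $I = \{\pm 1, \dots, \pm n\}$ and denote by $\eps_i \in \{\pm 1\}$ the sign of $i \in I$.

\subsection{Real and quaternionic structures} \label{sec:structures}

A \emph{real structure} on a Hilbert space $U$ is an antiunitary map $\kappa: U \to U$ with $\kappa^2 = 1$. Its fixed point set $U^{\kappa}$ is a Euclidean space whose complexification is $U$. A \emph{quaternionic structure} is an antiunitary map $J$ with $J^2=-1$. The tensor product of two quaternionic structures is real, and that of a real and a quaternionic structure is quaternionic.

Right multiplication by the quaternions $\mathbf{i}$ and $\mathbf{j}$ makes $\HH^p$ a Hilbert space of dimension $2p$ with a quaternionic structure. Up to isomorphism, there are no other examples. Matrices in $\Mat_{p \times n}(\HH)$ correspond to complex linear maps $\HH^n \to \HH^p$ which commute with the quaternionic structures, and the conjugate transpose corresponds to the adjoint. We write $V = \HH^n$ and use the orthonormal basis $\{e_i\}_{i \in I}$, where $e_1, \dots, e_n$ is the standard basis over $\HH$ and $e_{-a} = e_a \mathbf{j}$. In this basis,
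\[
J e_i = \eps_i e_{-i}, \qquad i \in I.
\]

\subsection{Designs}

\begin{definition}
\begin{enumerate}[wide,labelwidth=!,labelindent=0pt,label=(\roman*)]
\item A \emph{design} of size $[p,n,s]$ is a real linear map $G: E \to \Mat_{p \times n}(\HH)$ on a Euclidean space $E$ of dimension $s \geq 1$ such that $G(x)^*G(x) = \vert x \vert^2 I_n$ for each $x \in E$.
\item Designs $G$ and $G'$ are \emph{equivalent} if there exist a linear isometry $O: E \xrightarrow{\sim} E'$ and a matrix $Q \in \Sp(p)$ such that $G'(Ox) = Q G(x)$ for each $x \in E$.
\item The \emph{direct sum} of designs $G$ and $G'$ with $n$ columns is the design on $E \oplus E'$ given by $(x,x') \mapsto \left( \begin{smallmatrix} G(x) \\ G'(x') \end{smallmatrix} \right)$.
\end{enumerate}
\end{definition}

\subsection{The symplectic group and primitive forms} \label{sec:primitive}

We collect some standard representation theory; see \cite[\S\S 16--17]{fulton1991} and \cite[\S II.6]{brocker1985}.

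The group $\Sp(n)$ of unitary maps of $V$ which commute with $J$ is compact and simply connected. Its complexified Lie algebra $\mathfrak{g}$ is spanned by
\[
F_{ij} = E_{ij} - \eps_i \eps_j E_{-j,-i}, \qquad i,j \in I,
\]
where the $E_{ij}$ are the matrix units. All linear relations among these elements follow from $F_{ij} = -\eps_i\eps_j F_{-j,-i}$. We have $F_{ij}^* = F_{ji}$ and
\begin{equation} \label{eq:bracket}
[F_{ij},F_{kl}] = \delta_{jk} F_{il} - \delta_{il} F_{kj} - \eps_i \eps_j \big( \delta_{k,-i} F_{-j,l} - \delta_{l,-j} F_{k,-i} \big).
\end{equation}
Irreducible representations are labelled by highest weights $\lambda_1 \geq \cdots \geq \lambda_n \geq 0$, where the integer $\lambda_a$ is the eigenvalue of $F_{aa}$ on a highest weight vector. The Casimir element $\sum_{i,j \in I} F_{ij}F_{ji}$ acts by the scalar
\begin{equation} \label{eq:casimir}
2 \sum_{a=1}^n \lambda_a (\lambda_a + 2n+2-2a).
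\end{equation}

Give $\bigwedge V$ the inner product for which the monomials in the $e_i$ are orthonormal. Let $\iota_i$ be the adjoint of $e_i \wedge -$, and let $L$ be exterior multiplication by $\sum_{a=1}^n e_a \wedge e_{-a}$. Then $\iota_i$ commutes with $L^*$, and
\begin{equation} \label{eq:lefschetz}
[\iota_i, L] = \eps_i \, e_{-i} \wedge - , \qquad\qquad [L^*,L] = n-k \quad \text{on } \textstyle\bigwedge^k V.
\end{equation}
For $0 \leq k \leq n$, the space of \emph{primitive $k$-forms} is $P_k = \ker L^* \cap \bigwedge^k V$. It is the irreducible representation of $\Sp(n)$ with highest weight $(1^k,0^{n-k})$ and has dimension
\[
\binom{2n}{k} - \binom{2n}{k-2} = \frac{n+1-k}{n+1} \binom{2n+2}{k}.
\]
In particular,
\begin{equation} \label{eq:dimensions}
\dim P_n = C_{n+1}, \qquad \dim P_{n-1} = \frac{2n}{n+3} \, C_{n+1}.
\end{equation}

Extend $J$ to an antiunitary ring automorphism of $\bigwedge V$. It commutes with $L$, $L^*$ and $\Sp(n)$, satisfies
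\begin{equation} \label{eq:Jiota}
J \iota_i = \eps_i \, \iota_{-i} J
\end{equation}
and squares to $(-1)^k$ on $\bigwedge^k V$. Hence $P_k$ is of real type for even $k$ and of quaternionic type for odd $k$. The classification of real representations by type then gives the following statement.

\begin{lemma} \label{lem:realReps}
Let $E$ be a real orthogonal representation of $\Sp(n)$ whose complexification is a direct sum of copies of $P_n$. Then $\dim E$ is a multiple of the integer $s_n$ of equation \eqref{eq:snpn}. Any two such representations of the same dimension are isometrically isomorphic.
\end{lemma}

\section{Symplectic systems and the upper bound}

In this section, we translate designs into operator theory and prove the inequality of Theorem \ref{thm:rateIntro}.

\subsection{Symplectic systems}

\begin{definition}
\begin{enumerate}[wide,labelwidth=!,labelindent=0pt,label=(\roman*)]
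\item A \emph{symplectic system} $(U,W,c)$ consists of Hilbert spaces $U \neq 0$ and $W$ and linear maps $c_i: U \to W$, $i \in I$, such that
\begin{equation} \label{eq:system}
c_i^* c_j + \eps_i \eps_j \, c_{-j}^* c_{-i} = 2 \delta_{ij} \cdot \id_U, \qquad i,j \in I.
\end{equation}
\item A \emph{Real structure} on $(U,W,c)$ consists of a real structure $\kappa$ on $U$ and a quaternionic structure $J_W$ on $W$ such that
\begin{equation} \label{eq:Real}
J_W c_i = \eps_i \, c_{-i} \kappa, \qquad i \in I.
\end{equation}
\end{enumerate}
An isomorphism of Real symplectic systems is a pair of unitary isomorphisms $U \to U'$ and $W \to W'$ which commute with the maps $c_i$ and with the Real structures.
\end{definition}

\begin{proposition} \label{prop:dictionary}
The formula $c_i x = G(x) e_i$, $x \in U^{\kappa}$, defines a bijection between equivalence classes of designs of size $[p,n,s]$ and isomorphism classes of Real symplectic systems with $\dim U = s$ and $\dim W = 2p$.
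\end{proposition}

\begin{proof}
Let $E = U^{\kappa}$ and $W = \HH^p$. The formula identifies real linear maps $G: E \to \operatorname{Hom}_{\CC}(V,W)$ with families of complex linear maps $c_i: U \to W$. Since $G(x) J e_i = \eps_i c_{-i} x$ and $J_W G(x) e_i = J_W c_i x$, the map $G$ takes values in quaternion matrices precisely when equation \eqref{eq:Real} holds. Assume that it does. For $x,y \in E$, antiunitarity of $J_W$ gives
\[
\langle c_i y, c_j x \rangle = \langle J_W c_j x, J_W c_i y \rangle = \eps_i \eps_j \langle c_{-j} x, c_{-i} y \rangle .
\]
The $(i,j)$ entry of $G(x)^*G(y) + G(y)^*G(x)$ is therefore
\[
\langle c_i x, c_j y \rangle + \langle c_i y, c_j x \rangle = \big\langle x, (c_i^* c_j + \eps_i \eps_j c_{-j}^* c_{-i}) y \big\rangle .
\]
Since $E$ spans $U$, the polarization of the identity $G(x)^*G(x) = \vert x \vert^2 I_n$ is equivalent to equation \eqref{eq:system}. Finally, by Section \ref{sec:structures}, an isomorphism of Real symplectic systems is the same as a pair $(O,Q)$ in the definition of equivalence.
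\end{proof}

\subsection{A cubic trace identity} \label{sec:cubic}

Let $(U,W,c)$ be a symplectic system. Define
\[
X_{ij} = c_i^* c_j - \delta_{ij} \cdot \id_U, \qquad i,j \in I,
\]
and let $X$ be the self-adjoint operator on $U^{\oplus I}$ with blocks $X_{ij}$. If $C: U^{\oplus I} \to W$ is the map with components $c_i$, then
\begin{equation} \label{eq:gram}
1 + X = C^* C.
\end{equation}
By equation \eqref{eq:system}, the blocks satisfy
\begin{equation} \label{eq:Xsym}
X_{ij}^* = X_{ji}, \qquad X_{ij} = -\eps_i \eps_j X_{-j,-i}.
\end{equation}
In particular $X_{ii} + X_{-i,-i} = 0$, whence
\begin{equation} \label{eq:traceless}
\sum_{i \in I} X_{ii} = 0, \qquad \sum_{i \in I} c_i^* c_i = 2n \cdot \id_U, \qquad \tr X = 0.
\end{equation}
Put $S_{ij} = \eps_i X_{-i,j}$. The second equation in \eqref{eq:Xsym} states that $S_{ij} = S_{ji}$. It follows that the maps
\[
T_{ijk} = c_i S_{jk} + c_j S_{ki} + c_k S_{ij} : U \to W
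\]
are totally symmetric in $i,j,k \in I$.

\begin{proposition} \label{prop:cubic}
Every symplectic system satisfies
\[
\frac{1}{6} \sum_{i,j,k \in I} \Vert T_{ijk} \Vert^2 = (n+1) \tr X^2 - \tr X^3 .
\]
\end{proposition}

\begin{proof}
Expand $\Vert T_{ijk} \Vert^2$ into nine terms. After summing over $i,j,k$ and using the symmetry of $S$, the three diagonal terms agree, as do the six cross terms. Thus
\[
\sum_{i,j,k} \Vert T_{ijk} \Vert^2 = 3 \sum_{i,j,k} \tr \big( S_{jk}^* c_i^* c_i S_{jk} \big) + 6 \sum_{i,j,k} \tr \big( S_{jk}^* c_i^* c_j S_{ik} \big).
\]
Note that $\sum_{j,k} \Vert S_{jk} \Vert^2 = \tr X^2$. By equation \eqref{eq:traceless}, the first sum on the right equals $2n \tr X^2$. In the second sum, substitute $c_i^*c_j = \delta_{ij} + X_{ij}$. The term $\delta_{ij}$ contributes $\tr X^2$. For the remaining term, we have
\[
S_{jk}^* = \eps_j X_{k,-j}, \qquad X_{ij} = -\eps_i\eps_j X_{-j,-i}, \qquad S_{ik} = \eps_i X_{-i,k},
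\]
so that it contributes
\[
- \sum_{i,j,k} \tr \big( X_{k,-j} X_{-j,-i} X_{-i,k} \big) = - \tr X^3 .
\]
The total is $6n \tr X^2 + 6 \tr X^2 - 6 \tr X^3$.
\end{proof}

\subsection{The upper bound}

\begin{theorem} \label{thm:systemBound}
Every symplectic system $(U,W,c)$ satisfies
\[
2n \dim U \leq (n+3) \dim W.
\]
If equality holds, then
\begin{enumerate}[label=(\roman*)]
\item \label{it:surjective} the map $C$ is surjective,
\item \label{it:quadratic} $X^2 = (n+1) X + (n+2)$, and
\item \label{it:vanishing} $T_{ijk}=0$ for all $i,j,k \in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $D = 2n \dim U$ and $r = \rank C$. By equation \eqref{eq:gram}, the spectrum of $X$ lies in $[-1,\infty)$ and the eigenvalue $-1$ has multiplicity $D-r$. Consider the polynomial
\begin{align*}
f(t) &= (t-n-2)^2 (t+n+3) \\
&= t^3 - (n+1)t^2 - (n+2)(n+4) t + (n+2)^2(n+3).
\end{align*}
It is non-negative on $[-1,\infty)$, where it vanishes only at $n+2$, and $f(-1) = (n+2)(n+3)^2$. Since $\tr X = 0$, Proposition \ref{prop:cubic} gives
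\[
\tr f(X) + \frac{1}{6} \sum_{i,j,k} \Vert T_{ijk} \Vert^2 = D (n+2)^2 (n+3).
\]
Let $\mu_1, \dots, \mu_r$ be the eigenvalues of $X$ other than $-1$, listed with multiplicity. Subtracting $(D-r)f(-1)$ from both sides, we obtain
\[
\sum_{a=1}^r f(\mu_a) + \frac{1}{6} \sum_{i,j,k} \Vert T_{ijk} \Vert^2 = (n+2)(n+3) \big( (n+3) r - D \big).
\]
The left hand side is non-negative, so that $D \leq (n+3) r \leq (n+3) \dim W$. If $D = (n+3) \dim W$, then $r = \dim W$ and the left hand side vanishes. Hence each $T_{ijk}$ is zero and each $\mu_a$ equals $n+2$. The latter means that $(X+1)(X-n-2)=0$.
\end{proof}

A symplectic system for which equality holds in Theorem \ref{thm:systemBound} is called \emph{extremal}. Under the bijection of Proposition \ref{prop:dictionary}, optimal designs correspond to extremal Real symplectic systems.

\begin{corollary} \label{cor:rateBound}
Every design of size $[p,n,s]$ satisfies $ns \leq (n+3)p$.
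\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:systemBound} with $\dim U = s$ and $\dim W = 2p$.
\end{proof}

\section{Designs from primitive forms} \label{sec:construction}

In this section, we show that Corollary \ref{cor:rateBound} is sharp.

\subsection{An extremal system}

Since $\iota_i$ commutes with $L^*$, it restricts to a map $P_n \to P_{n-1}$.

\begin{proposition} \label{prop:primitiveSystem}
The maps $c_i = \sqrt{2} \, \iota_i : P_n \to P_{n-1}$, $i \in I$, form an extremal symplectic system.
\end{proposition}

\begin{proof}
The second equation in \eqref{eq:lefschetz} shows that $L$ vanishes on $P_n$ and is isometric on $P_{n-1}$. The first then gives
\[
L \iota_i x = - \eps_i \, e_{-i} \wedge x, \qquad x \in P_n.
\]
For $x,y \in P_n$, we compute
\begin{align*}
\langle \iota_i x, \iota_j y \rangle
&= \langle L \iota_i x, L \iota_j y \rangle \\
&= \eps_i \eps_j \langle e_{-i} \wedge x, e_{-j} \wedge y \rangle \\
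&= \delta_{ij} \langle x, y \rangle - \eps_i \eps_j \langle \iota_{-j} x, \iota_{-i} y \rangle ,
\end{align*}
where the last step uses $\iota_{-i}(e_{-j} \wedge y) = \delta_{ij} y - e_{-j} \wedge \iota_{-i} y$. Multiplying by $2$ gives equation \eqref{eq:system}. The system is extremal by equation \eqref{eq:dimensions}.
\end{proof}

\subsection{Real structures}

\begin{corollary} \label{cor:existence}
For each $n \geq 1$, there is an optimal design $\mathcal{G}_n$ of size $[p_n,n,s_n]$.
\end{corollary}

\begin{proof}
If $n$ is even, then $J$ is a real structure on $P_n$ and a quaternionic structure on $P_{n-1}$. By equation \eqref{eq:Jiota}, these define a Real structure on the system of Proposition \ref{prop:primitiveSystem}.

If $n$ is odd, then the types are reversed. Fix a quaternionic structure $J'$ on $\CC^2$ and consider the extremal system
\[
\sqrt{2} \, \iota_i \otimes \id : P_n \otimes \CC^2 \to P_{n-1} \otimes \CC^2 .
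\]
The map $J \otimes J'$ is a real structure on the source and a quaternionic structure on the target, and equation \eqref{eq:Real} again follows from equation \eqref{eq:Jiota}.

In both cases, the source has dimension $s_n$ and the target has dimension $2p_n$. Now apply Proposition \ref{prop:dictionary}.
\end{proof}

\begin{example}
\begin{enumerate}[wide,labelwidth=!,labelindent=0pt,label=(\roman*)]
\item The designs
\[
\begin{pmatrix} z \end{pmatrix}, \qquad\qquad
\begin{pmatrix} t & z \\ -\bar{z} & t \end{pmatrix}, \qquad t \in \RR, \; z \in \HH,
\]
have sizes $[1,1,4]$ and $[2,2,5]$. By Theorem \ref{thm:classification} below, they are equivalent to $\mathcal{G}_1$ and $\mathcal{G}_2$. These are the only optimal designs which are square, since $p_n > n$ for $n \geq 3$.
\item The design $\mathcal{G}_3$ is a $14 \times 3$ matrix in $28$ real variables, or equivalently in $7$ quaternion variables.
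\item The design $\mathcal{G}_4$ is a $24 \times 4$ matrix in $42$ real variables and has rate $7/4$. By Theorem \ref{thm:square}, a square design with four columns has rate at most $3/2$.
\end{enumerate}
\end{example}

\section{Classification of optimal designs}

In this section, we prove Theorem \ref{thm:classificationIntro}. A commutator calculation needed in the proof is carried out in Appendix \ref{app:A}.

\subsection{Symplectic symmetry of extremal systems}

\begin{proposition} \label{prop:representation}
Let $(U,W,c)$ be an extremal symplectic system.
\begin{enumerate}[wide,labelwidth=!,labelindent=0pt,label=(\roman*)]
\item The assignment $F_{ij} \mapsto X_{ij}$ integrates to a unitary representation of $\Sp(n)$ on $U$.
\item This representation is a direct sum of copies of $P_n$.
\item If $(\kappa,J_W)$ is a Real structure on $(U,W,c)$, then $\kappa$ commutes with $\Sp(n)$.
\end{enumerate}
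\end{proposition}

\begin{proof}
\begin{enumerate}[wide,labelwidth=!,labelindent=0pt,label=(\roman*)]
\item By equation \eqref{eq:Xsym}, the assignment defines a linear map $\pi: \mathfrak{g} \to \operatorname{End}(U)$ with $\pi(\xi^*) = \pi(\xi)^*$. By Theorem \ref{thm:systemBound}\ref{it:vanishing} and Lemma \ref{lem:commutator}, it is a Lie algebra homomorphism. It integrates since $\Sp(n)$ is simply connected.

\item The operators $1 + X_{aa} = c_a^*c_a$ and $1 - X_{aa} = c_{-a}^* c_{-a}$ are positive semidefinite, so the eigenvalues of $X_{aa}$ lie in $[-1,1]$. Each irreducible summand of $U$ is therefore isomorphic to $P_k$ for some $0 \leq k \leq n$. By equation \eqref{eq:casimir}, the Casimir element acts on $P_k$ by $2k(2n+2-k)$. On the other hand, summing the diagonal blocks of the identity in Theorem \ref{thm:systemBound}\ref{it:quadratic} and using equation \eqref{eq:traceless} gives
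\[
\sum_{i,j \in I} X_{ij} X_{ji} = 2n(n+2) \cdot \id_U.
\]
Hence $k(2n+2-k) = n(n+2)$, that is, $(n+1-k)^2=1$. It follows that $k=n$.

\item Equation \eqref{eq:Real} gives $c_i \kappa = -\eps_i J_W c_{-i}$. Since $\kappa$ and $J_W$ are antiunitary, this implies $\kappa c_i^* c_j \kappa = \eps_i \eps_j c_{-i}^* c_{-j}$. Using equation \eqref{eq:Xsym}, we find
\[
\kappa X_{ij} \kappa = \eps_i \eps_j X_{-i,-j} = - X_{ij}^*.
\]
Both sides are antilinear in $X_{ij}$, so that $\kappa \pi(\xi) \kappa = -\pi(\xi^*)$ for each $\xi \in \mathfrak{g}$. The Lie algebra of $\Sp(n)$ consists of those $\xi$ with $\xi^* = -\xi$, and so commutes with $\kappa$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Uniqueness and minimal delay}

\begin{theorem} \label{thm:classification}
Let $G$ be an optimal design of size $[p,n,s]$. Then $s = m s_n$ and $p = m p_n$ for some integer $m \geq 1$, and $G$ is equivalent to $\mathcal{G}_n^{\oplus m}$.
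\end{theorem}

\begin{proof}
Let $(U,W,c)$ be the extremal Real symplectic system associated to $G$. By Proposition \ref{prop:representation}, the Euclidean space $U^{\kappa}$ is an orthogonal representation of $\Sp(n)$ whose complexification is a direct sum of copies of $P_n$. Lemma \ref{lem:realReps} gives $s = m s_n$, and then $p = ns/(n+3) = m p_n$.

The design $\mathcal{G}_n^{\oplus m}$ is also optimal and has the same size. Denote its system by $(U',W',c')$, and use primes for all associated objects. By Proposition \ref{prop:representation} and Lemma \ref{lem:realReps}, there is an $\Sp(n)$-equivariant isometry $U^{\kappa} \to (U')^{\kappa'}$. Its complexification is a unitary map $O: U \to U'$ such that $O \kappa = \kappa' O$ and $O X_{ij} = X'_{ij} O$. The latter equation implies
\[
\langle c'_i O x, c'_j O y \rangle = \langle c_i x, c_j y \rangle, \qquad x,y \in U, \;\; i,j \in I.
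\]
By Theorem \ref{thm:systemBound}\ref{it:surjective}, the vectors $c_i x$ span $W$ and the vectors $c'_i O x$ span $W'$. There is therefore a unique unitary map $Q: W \to W'$ with $Q c_i = c'_i O$ for each $i \in I$. It commutes with the quaternionic structures, because
\[
Q J_W c_i = \eps_i \, Q c_{-i} \kappa = \eps_i \, c'_{-i} \kappa' O = J_{W'} c'_i O = J_{W'} Q c_i .
\]
Thus $(O,Q)$ is an isomorphism of Real symplectic systems, and the designs are equivalent by Proposition \ref{prop:dictionary}.
\end{proof}

For fixed $n$, we obtain a rectangular counterpart of Theorem \ref{thm:square} which is exact up to a bounded error.

\begin{corollary}
For $p \geq p_n$, let $s(p,n)$ be the largest $s$ for which a design of size $[p,n,s]$ exists. Then
\[
\frac{n+3}{n} \, p - s_n < s(p,n) \leq \frac{n+3}{n} \, p,
\]
with equality on the right if and only if $p_n$ divides $p$.
\end{corollary}

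\begin{proof}
For the lower bound, take $\lfloor p/p_n \rfloor$ copies of $\mathcal{G}_n$ and append rows of zeros. The rest follows from Corollaries \ref{cor:rateBound} and \ref{cor:existence} and Theorem \ref{thm:classification}.
\end{proof}

Finally, let $\mathbb{K}$ be $\RR$, $\CC$ or $\HH$, of real dimension $d$. A \emph{design in $k$ variables from $\mathbb{K}$} is a $p \times n$ matrix $G$, whose entries are sums of terms $a z_l b$ and $a \bar{z}_l b$ with $a,b \in \HH$, such that $G^*G = (\vert z_1 \vert^2 + \cdots + \vert z_k \vert^2) I_n$ for all $z_1, \dots, z_k \in \mathbb{K}$.

\begin{corollary} \label{cor:variables}
The maximal value of $k/p$ over all designs with $n$ columns in variables from $\mathbb{K}$ is $(n+3)/(dn)$. The least number of rows for which it is attained is $d p_n / \gcd(d,s_n)$.
\end{corollary}

\begin{proof}
Every real linear map $\HH \to \HH$ is a sum of maps $z \mapsto azb$. Designs in $k$ variables from $\mathbb{K}$ are therefore the same as designs of size $[p,n,dk]$. By Corollary \ref{cor:rateBound} and Theorem \ref{thm:classification}, we have $k/p \leq (n+3)/(dn)$, and equality is attained precisely by the designs equivalent to $\mathcal{G}_n^{\oplus m}$ with $d$ dividing $m s_n$.
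\end{proof}

\appendix
\section{Calculations for the proof of Proposition \ref{prop:representation}} \label{app:A}

We keep the notation of Section \ref{sec:cubic}. Put $\omega_{ij} = \eps_i \delta_{-i,j}$, so that $\omega_{ji} = -\omega_{ij}$, and write $\sum_{\cyc}$ for the sum over the three cyclic permutations of $(i,j,k)$.

\begin{lemma} \label{lem:cyclic}
If $T_{ijk}=0$ for all $i,j,k \in I$, then
\[
\sum_{\cyc} \big( [S_{li}, S_{jk}] + 2 \omega_{li} S_{jk} \big) = 0, \qquad i,j,k,l \in I.
\]
\end{lemma}

\begin{proof}
The definitions give $\eps_l c_{-l}^* c_i = S_{li} + \omega_{li}$. Composing $T_{ijk}$ with $\eps_l c_{-l}^*$, we obtain
\begin{equation} \label{eq:left}
\sum_{\cyc} (S_{li} + \omega_{li}) S_{jk} = 0.
\end{equation}
We have $S_{ij}^* = -\eps_i \eps_j S_{-i,-j}$ and $\omega_{ij} = \eps_i \eps_j \omega_{-i,-j}$. The adjoint of equation \eqref{eq:left} is therefore
\[
\eps_i \eps_j \eps_k \eps_l \sum_{\cyc} S_{-j,-k} (S_{-l,-i} - \omega_{-l,-i}) = 0.
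\]
Negating all four indices gives $\sum_{\cyc} S_{jk} (S_{li} - \omega_{li}) = 0$. Subtract this from equation \eqref{eq:left}.
\end{proof}

\begin{lemma} \label{lem:commutator}
If $T_{ijk}=0$ for all $i,j,k \in I$, then the operators $X_{ij}$ satisfy the commutation relations \eqref{eq:bracket}.
\end{lemma}

\begin{proof}
Define
\[
Z(ij,kl) = [S_{ij},S_{kl}] + \omega_{ik} S_{jl} + \omega_{il} S_{jk} + \omega_{jk} S_{il} + \omega_{jl} S_{ik}.
\]
This expression is symmetric in $i,j$, symmetric in $k,l$ and antisymmetric under exchange of the two pairs. Antisymmetry of $\omega$ gives $\sum_{\cyc} (\omega_{ij} S_{lk} + \omega_{ik} S_{lj}) = 0$, while
\[
\sum_{\cyc} (\omega_{lj} S_{ik} + \omega_{lk} S_{ij}) = 2 \sum_{\cyc} \omega_{li} S_{jk}.
\]
Lemma \ref{lem:cyclic} can thus be written as
\[
Z(li,jk) + Z(lj,ki) + Z(lk,ij) = 0.
\]
Exchanging $i$ and $l$ gives
\[
Z(il,jk) + Z(ij,kl) + Z(ik,lj) = 0.
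\]
When these equations are added, four of the terms cancel in pairs, leaving $2Z(li,jk)=0$. Hence $Z$ vanishes identically.

Since $X_{ij} = -\eps_i S_{-i,j}$, we conclude that
\begin{align*}
[X_{ij},X_{kl}]
&= -\eps_i \eps_k \big( \omega_{j,-k} S_{-i,l} + \omega_{-i,l} S_{-k,j} + \omega_{-i,-k} S_{jl} + \omega_{jl} S_{-k,-i} \big) \\
&= \delta_{jk} X_{il} - \delta_{il} X_{kj} - \eps_i \eps_j \delta_{k,-i} X_{-j,l} + \eps_i \eps_j \delta_{l,-j} X_{k,-i},
\end{align*}
where the four terms in the second line correspond, in order, to those in the first.
\end{proof}

\begin{thebibliography}{ASK$^+$08}

\bibitem[ABS64]{atiyah1964}
M.~F. Atiyah, R.~Bott, and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem[AKM10]{adams2010}
S.~S. Adams, N.~Karst, and M.~K. Murugan, \emph{The final case of the decoding delay problem for maximum rate complex orthogonal designs}, IEEE Trans. Inform. Theory \textbf{56} (2010), 103--112.

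\bibitem[AKP07]{adams2007}
S.~S. Adams, N.~Karst, and J.~Pollack, \emph{The minimum decoding delay of maximum rate complex orthogonal space-time block codes}, IEEE Trans. Inform. Theory \textbf{53} (2007), 2677--2684.

\bibitem[ALP65]{adams1965}
J.~F. Adams, P.~D. Lax, and R.~S. Phillips, \emph{On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. \textbf{16} (1965), 318--322.

\bibitem[ASK$^+$08]{adams2008}
S.~S. Adams, J.~Seberry, N.~Karst, J.~Pollack, and T.~A. Wysocki, \emph{Quaternion orthogonal designs from complex companion designs}, Linear Algebra Appl. \textbf{428} (2008), 1056--1071.

\bibitem[Ati66]{atiyah1966}
M.~F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford Ser. (2) \textbf{17} (1966), 367--386.

\bibitem[BtD85]{brocker1985}
T.~Br\"{o}cker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics, vol.~98, Springer, 1985.

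\bibitem[DGS77]{delsarte1977}
P.~Delsarte, J.~M. Goethals, and J.~J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem[FH91]{fulton1991}
W.~Fulton and J.~Harris, \emph{Representation theory. A first course}, Graduate Texts in Mathematics, vol.~129, Springer, 1991.

\bibitem[GP74]{geramita1974}
A.~V. Geramita and N.~J. Pullman, \emph{A theorem of Hurwitz and Radon and orthogonal projective modules}, Proc. Amer. Math. Soc. \textbf{42} (1974), 51--56.

\bibitem[Lia03]{liang2003}
X.-B. Liang, \emph{Orthogonal designs with maximal rates}, IEEE Trans. Inform. Theory \textbf{49} (2003), 2468--2503.

\bibitem[SFA$^+$08]{seberry2008}
J.~Seberry, K.~Finlayson, S.~S. Adams, T.~A. Wysocki, T.~Xia, and B.~J. Wysocki, \emph{The theory of quaternion orthogonal designs}, IEEE Trans. Signal Process. \textbf{56} (2008), 256--265.

\bibitem[TJC99]{tarokh1999}
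V.~Tarokh, H.~Jafarkhani, and A.~R. Calderbank, \emph{Space-time block codes from orthogonal designs}, IEEE Trans. Inform. Theory \textbf{45} (1999), 1456--1467.

\bibitem[Wel74]{welch1974}
L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\bibitem[Wol63]{wolf1963}
J.~A. Wolf, \emph{Geodesic spheres in Grassmann manifolds}, Illinois J. Math. \textbf{7} (1963), 425--446.

\bibitem[WX03]{wang2003}
H.~Wang and X.-G. Xia, \emph{Upper bounds of rates of complex orthogonal space-time block codes}, IEEE Trans. Inform. Theory \textbf{49} (2003), 2788--2796.

\end{thebibliography}

\end{document}
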